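\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}\hspace{3mm}\ignorespaces}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Free surface flow into a sink on the flat bottom:\\
a short proof of unique solvability\\ for all supercritical Froude numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The steady plane potential flow of a layer of heavy ideal fluid into a point sink on its horizontal bottom is studied. Mestnikova and Starovoitov reduced this problem to an operator equation and proved that the equation has a unique non-negative solution when the Froude number $\Fr$ is large enough. A short proof of their theorem is given. It is shown that the operator, written in the Nekrasov form, contracts the $L^2$-distance between the square roots of functions by the factor $1/\Fr$. Existence, uniqueness, and the absence of overturning are thus obtained together for every $\Fr>1$. The analyticity of the free boundary and the form of its cusp are derived as consequences.
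\end{abstract}

\section{Introduction}\label{sec1}
We consider a steady two-dimensional potential flow of an ideal incompressible fluid under gravity. The fluid fills a domain $D$ between the bottom $y=0$ and an unknown free surface $\varGamma$, and leaves it through a point sink at the origin. Far from the sink, the layer has depth $h$ and moves towards the sink with speed $V$. The flow is symmetric about the $y$-axis. If $g$ is the gravitational acceleration, the only parameter of the problem is the Froude number or, equivalently, the reduced Froude number $\alpha$:
$$
\Fr=\frac{V}{\sqrt{gh}},\qquad \alpha=\frac{\Fr^2}{2}.
$$
In the units $h=V=1$, one looks for $\varGamma$ and for a complex velocity $v=v_x-iv_y$ that is a holomorphic function of $z=x+iy$ in $D$. The flow must be tangent to $\varGamma$ and to the bottom, and
\begin{gather}
\label{1.1}
\alpha\,|v|^2+y=\alpha+1\quad\text{on }\varGamma,\\
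\label{1.2}
v(z)+\frac{2}{\pi z}\to0\quad\text{as }z\to0,\\
\label{1.3}
v\to\mp1,\quad y|_\varGamma\to1\quad\text{as }x\to\pm\infty.
\end{gather}

Waveless flows with a cusp above the sink were computed by Vanden-Broeck and Keller \cite{VBK}, among others. The rigorous theory is due to Mestnikova and Starovoitov \cite{MS}. They derived an equation similar to that of Nekrasov for periodic waves (see the survey \cite{K}) and proved that it has a non-negative solution in $L^2$ for $\alpha\geqslant\frac2\pi\big(1+\frac1{3\sqrt\pi}\big)\approx0.76$. They also proved that this solution is unique for $\alpha>8/\pi\approx2.55$ and that the surface does not overturn for $\alpha>5/\sqrt8\approx1.77$. Each of these three results has its own proof. For existence, a singular coefficient is truncated, the Schauder theorem is applied, and the truncation is removed by compactness. Uniqueness comes from a Lipschitz estimate in $L^2$, and overturning is excluded by weighted estimates of second derivatives. Titova \cite{T1,T2} later proved existence at large Froude numbers for a bottom with a triangular ledge or depression.

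We obtain all three results from one application of the contraction principle, and do so for every $\alpha>1/2$, that is, for $\Fr>1$. There are two observations behind this. First, the integral operator of the problem takes the singular coefficient $\cot\sigma$ to $\pi/2-\sigma$. Hence this coefficient can serve as a barrier and need not be truncated. Second, the denominator in the Nekrasov equation costs nothing in the contraction estimate if functions are compared through their square roots, that is, in the Hellinger distance.

The remaining ingredients are not new. The reduction to the circle and the way the $L^2$-norm of the solution is estimated are taken from \cite{MS}. The behavior of the Hellinger distance under positive integral operators is standard in statistics, and Lemma~\ref{t3.2} is akin to the identity of Efron and Johnstone \cite{EJ} that expresses the Fisher information through the hazard rate. Analyticity is proved by the method of Lewy \cite{L}. Everything we need from these works is proved below.

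Section~\ref{sec2} recalls how the problem is transferred to the unit circle. Section~\ref{sec3} contains the main result (Theorem~\ref{t3.3}) and its whole proof. In Section~\ref{sec4}, we show that the solution is analytic (Theorem~\ref{t4.2}) and defines a flow (Theorem~\ref{t4.3}), and we describe the free boundary (Theorem~\ref{t4.4}).

\section{Reduction of the problem to the unit circle}\label{sec2}
This section follows \cite{MS} and explains where the equations come from. The passage back from the equations to the flow is justified in Section~\ref{sec4}.

Let $z=G(t)$ map the half-disk $D^*=\{|t|<1,\ \im t>0\}$ conformally onto $D$, so that $0$ goes to the sink and $\pm1$ go to $x=\pm\infty$. The complex potential in $D^*$ is known, and the complex velocity $u(t)=v(G(t))$ is sought in the Levi-Civita form:
\begin{equation}\label{2.1}
w(t)=\frac2\pi\log\frac{t^2-1}{2t}-i,\qquad u(t)=-\frac{2}{\pi t}\,e^{-i\varOmega(t)}.
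\end{equation}
By reflection in the bottom and by symmetry, $\varOmega$ is holomorphic in the unit disk and purely imaginary on both coordinate axes. The relation $u=w'/G'$ gives
\begin{equation}\label{2.2}
G'(t)=\frac{1+t^2}{1-t^2}\,e^{i\varOmega(t)},\qquad G(0)=0.
\end{equation}
Write $\varOmega(e^{i\sigma})=\theta(\sigma)+i\tau(\sigma)$ and $\eta(\sigma)=\sigma+\theta(\sigma)$. Then $\theta$ is odd, $\tau$ is even, and both are $\pi$-periodic. Along the free boundary,
\begin{equation}\label{2.3}
\frac{d}{d\sigma}\,G(e^{i\sigma})=-e^{-\tau}\,e^{i\eta}\cot\sigma,
\end{equation}
so $\eta$ is its inclination angle. Differentiating \eqref{1.1} and using \eqref{1.3}, we get
\begin{equation}\label{2.4}
\tau'=\frac{\pi^2}{8\alpha}\,e^{-3\tau}\sin\eta\,\cot\sigma,\qquad \tau(0)=\log\frac\pi2.
\end{equation}
The fact that $\theta$ and $\tau$ are conjugate is expressed on $(0,\pi/2)$ by the equality $\theta=H\tau'$, where
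\begin{gather*}
(Hf)(\sigma)=\frac1\pi\int_0^{\pi/2}K(s,\sigma)f(s)\,ds,\\
K(s,\sigma)=\log\Big|\frac{\sin(s+\sigma)}{\sin(s-\sigma)}\Big|
=\log\Big|\frac{\tan s+\tan\sigma}{\tan s-\tan\sigma}\Big|.
\end{gather*}
The kernel $K$ is symmetric and non-negative.

\section{Existence and uniqueness of the solution}\label{sec3}

\subsection{The operator equation}\label{sec3.1}
In terms of $\zeta=3\tau'$, the equations above become the operator equation of \cite{MS}:
\begin{equation}\label{3.1}
\zeta=\frac{S(\zeta)}{\exp\int_0^\sigma\zeta\,ds},\qquad\text{where}\quad
S(\zeta)=\frac{3}{\alpha\pi}\,\sin\Big(\sigma+\frac13H\zeta\Big)\cot\sigma.
\end{equation}
It is understood almost everywhere on $(0,\pi/2)$. The spaces $L^1$ and $L^2$ are taken over this interval, and $\|\cdot\|$ is the norm of $L^2$. For non-negative functions in $L^1$, we define the Nekrasov quotient and the Hellinger distance:
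$$
N(f)(\sigma)=\frac{f(\sigma)}{1+\int_0^\sigma f\,ds},\qquad
d(f_1,f_2)=\big\|\sqrt{f_1}-\sqrt{f_2}\big\|.
$$
We shall solve \eqref{3.1} in the form $\zeta=N(S(\zeta))$.

\subsection{Auxiliary lemmas}\label{sec3.2}

\begin{lemma}\label{t3.1}
For $\sigma\in(0,\pi/2)$, we have $(H\cot)(\sigma)=\pi/2-\sigma$. Moreover,
\begin{align}
\label{3.2}
\int_0^{\pi/2}(Hf)\cot\sigma\,d\sigma&\leqslant\frac\pi2\int_0^{\pi/2}f\,d\sigma
&&\text{if }\ 0\leqslant f\in L^1,\\
\label{3.3}
\|(Hf)\cot\sigma\|&\leqslant2\,\|f\|&&\text{if }\ f\in L^2.
\end{align}
\end{lemma}
\begin{proof}
The classical Fourier series $-\log|2\sin s|=\sum_{k\geqslant1}k^{-1}\cos2ks$ shows that, for fixed $\sigma$, we have $K(s,\sigma)=2\sum_{k\geqslant1}k^{-1}\sin2k\sigma\,\sin2ks$ in $L^2$. Hence
\begin{equation}\label{3.4}
(Hf)(\sigma)=\sum_{k\geqslant1}\frac{c_k}{2k}\,\sin2k\sigma
\qquad\text{for}\quad f(s)=\sum_{k\geqslant1}c_k\sin2ks\in L^2.
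\end{equation}
As $r\nearrow1$, the non-negative functions
$$
f_r(s)=2\sum_{k\geqslant1}r^k\sin2ks=\frac{\sin s\,\cos s}{\sin^2s+(1-r)^2/(4r)}
$$
increase to $\cot s$, while $Hf_r=-\arg(1-re^{2i\sigma})\to\pi/2-\sigma$. The first assertion follows by monotone convergence. Since $K$ is symmetric, the left-hand side of \eqref{3.2} is therefore equal to $\int_0^{\pi/2}(\pi/2-\sigma)f\,d\sigma$, which proves \eqref{3.2}.

By \eqref{3.4}, $Hf=\int_0^\sigma\tilde f\,ds$, where $\tilde f=\sum c_k\cos2ks$ has the same norm as $f$. Thus \eqref{3.3} follows from $\cot\sigma\leqslant1/\sigma$ and Hardy's inequality $\|\sigma^{-1}\int_0^\sigma\tilde f\,ds\|\leqslant2\|\tilde f\|$.
\end{proof}

\begin{lemma}\label{t3.2}
If $f_1,f_2\in L^1$ are non-negative, then $d\big(N(f_1),N(f_2)\big)\leqslant d(f_1,f_2)$.
\end{lemma}
\begin{proof}
Put $Q_j=1+\int_0^\sigma f_j\,ds$ and $n_j=N(f_j)$, so that $Q_j'=f_j=n_jQ_j$. Then
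\begin{align*}
\frac{d}{d\sigma}\big(\sqrt{Q_1}-\sqrt{Q_2}\big)^2&=f_1+f_2-\sqrt{Q_1Q_2}\,(n_1+n_2)\\
&=\big(\sqrt{f_1}-\sqrt{f_2}\big)^2-\sqrt{Q_1Q_2}\,\big(\sqrt{n_1}-\sqrt{n_2}\big)^2.
\end{align*}
The integral of the left-hand side over $(0,\pi/2)$ is non-negative, because $Q_1(0)=Q_2(0)$. Since $Q_1Q_2\geqslant1$, the lemma follows.
\end{proof}

\subsection{The main theorem}\label{sec3.3}

\begin{theorem}\label{t3.3}
For every $\alpha>1/2$, equation \eqref{3.1} has exactly one non-negative solution $\zeta\in L^1$. The angle $\eta=\sigma+\frac13H\zeta$ satisfies
\begin{equation}\label{3.5}
\sigma\leqslant\eta(\sigma)\leqslant\sigma+\frac1{\alpha\pi}\Big(\frac\pi2-\sigma\Big)<\frac\pi2,
\qquad\sigma\in(0,\pi/2).
\end{equation}
If $\alpha>2/\pi$, then $\zeta\in L^2$ and $\|\zeta\|\leqslant3/(\alpha\pi-2)$.
\end{theorem}
\begin{proof}
Let $\varPsi(\zeta)=N(S(\zeta))$ and
$$
M=\Big\{\zeta\in L^1\;\Big|\;0\leqslant\zeta\leqslant\frac3{\alpha\pi}\cot\sigma\Big\}.
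$$
The square roots of the elements of $M$ form a closed subset of $L^2$, so the metric space $(M,d)$ is complete.

\medskip\noindent
\emph{Step 1: $\varPsi$ maps $M$ into itself.}
Since $K\geqslant0$, $H\cot=\pi/2-\sigma$, and $\alpha\pi>1$, every $\zeta\in M$ satisfies \eqref{3.5}. Therefore $0\leqslant\sin\eta\leqslant\eta$, that is,
\begin{equation}\label{3.6}
0\leqslant S(\zeta)\leqslant\frac1{\alpha\pi}\,(3\sigma+H\zeta)\cot\sigma.
\end{equation}
By \eqref{3.2}, $S(\zeta)$ is integrable. As $0\leqslant\varPsi(\zeta)\leqslant S(\zeta)\leqslant\frac3{\alpha\pi}\cot\sigma$, we get $\varPsi(\zeta)\in M$.

\medskip\noindent
\emph{Step 2: $\varPsi$ is a contraction.}
Fix $\sigma\in(0,\pi/2)$. As long as $\eta=\sigma+\rho^2\leqslant\pi/2$,
$$
\Big(\frac{\partial}{\partial\rho}\sqrt{\sin(\sigma+\rho^2)}\Big)^2
=\frac{\rho^2\cos^2\eta}{\sin\eta}\leqslant\eta\cot\eta\leqslant1.
$$
For $\zeta_1,\zeta_2\in M$, we use this bound between the points $\rho_j=\sqrt{H\zeta_j/3}$ and then the Cauchy--Schwarz inequality $H\big(\sqrt{\zeta_1\zeta_2}\big)\leqslant\sqrt{H\zeta_1}\sqrt{H\zeta_2}$:
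$$
\big(\sqrt{S(\zeta_1)}-\sqrt{S(\zeta_2)}\big)^2
\leqslant\frac{\cot\sigma}{\alpha\pi}\big(\sqrt{H\zeta_1}-\sqrt{H\zeta_2}\big)^2
\leqslant\frac{\cot\sigma}{\alpha\pi}\,H\Big(\big(\sqrt{\zeta_1}-\sqrt{\zeta_2}\big)^2\Big).
$$
Integrating by means of \eqref{3.2} and applying Lemma~\ref{t3.2}, we obtain
$$
d\big(\varPsi(\zeta_1),\varPsi(\zeta_2)\big)\leqslant d\big(S(\zeta_1),S(\zeta_2)\big)
\leqslant\frac1{\sqrt{2\alpha}}\,d(\zeta_1,\zeta_2).
$$
Since $\sqrt{2\alpha}=\Fr>1$, the mapping $\varPsi$ has exactly one fixed point in $M$.

\medskip\noindent
\emph{Step 3: the solutions are the fixed points.}
Every non-negative integrable solution of \eqref{3.1} lies in $M$, because the sine is at most $1$ and the denominator is at least $1$. For $\zeta\in M$, both \eqref{3.1} and $\zeta=\varPsi(\zeta)$ are equivalent, by integration, to
$$
\exp\int_0^\sigma\zeta\,ds=1+\int_0^\sigma S(\zeta)\,ds,\qquad\sigma\in[0,\pi/2].
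$$
This proves existence, uniqueness, and \eqref{3.5}.

\medskip\noindent
\emph{Step 4: the bound in $L^2$.}
We have $\|\sigma\cot\sigma\|^2=\pi\log2-\pi^3/24<1$. Hence \eqref{3.6} and \eqref{3.3} give $\|\varPsi(\zeta)\|\leqslant(3+2\|\zeta\|)/(\alpha\pi)$ for $\zeta\in M\cap L^2$. If $\alpha\pi>2$, it follows by induction that the norms of the iterates $\varPsi^k(0)$ do not exceed $3/(\alpha\pi-2)$. A subsequence of the iterates converges to the fixed point almost everywhere, and Fatou's lemma completes the proof.
\end{proof}

\noindent\textbf{Remark.}
If $\alpha\geqslant\frac2\pi\big(1+\frac1{3\sqrt\pi}\big)$, then $3/(\alpha\pi-2)\leqslant9\sqrt\pi/2$. Theorem~\ref{t3.3} therefore contains the existence theorem \cite[Theorem~3.7]{MS} together with its estimates $0\leqslant\eta\leqslant\pi$ and $\|\zeta\|\leqslant9\sqrt\pi/2$. Since $L^2\subset L^1$, it contains the uniqueness theorem \cite[Theorem~3.8]{MS}. Finally, \eqref{3.5} contains the bound $\eta<\pi/2$ of \cite[Theorem~4.7]{MS}.
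\hfill\textbullet

\section{Return to the original problem}\label{sec4}
It remains to see what Theorem~\ref{t3.3} says about the flow. Let $\alpha>1/2$, let $\zeta$ be the solution just found, and put
$$
\tau(\sigma)=\log\frac\pi2+\frac13\int_0^\sigma\zeta\,ds,\qquad
\theta(\sigma)=\frac13(H\zeta)(\sigma),\qquad\sigma\in[0,\pi/2].
$$
We extend $\tau$ as an even and $\theta$ as an odd $\pi$-periodic function, and set $\eta=\sigma+\theta$. By \eqref{3.1} and symmetry, \eqref{2.4} holds almost everywhere on $(0,\pi)$.

\subsection{Analyticity of the solution}\label{sec4.1}
Continuity of $\theta$ is all the regularity we need at the start. In particular, the weighted estimates of second derivatives used for this purpose in \cite{MS} can be dispensed with.

\begin{lemma}\label{t4.1}
There is a function $\varOmega$, holomorphic in the unit disk and continuous in its closure, such that $\varOmega(e^{i\sigma})=\theta(\sigma)+i\tau(\sigma)$. The function $i\varOmega$ is even and has real Taylor coefficients.
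\end{lemma}
\begin{proof}
In the variable $\xi=\log\tan\sigma\in\mathbb R$, the function $\pi H\zeta$ is the convolution of $\log|\coth(\xi/2)|$ with $\zeta\sin\sigma\cos\sigma$. The first factor is in $L^2(\mathbb R)$. So is the second, since it is bounded and integrable for $\zeta\in M$. The convolution is therefore continuous and tends to zero as $\xi\to\pm\infty$. Hence the extended function $\theta$ is continuous.

The symmetry of $K$, formula \eqref{3.4}, and integration by parts give
$$
b_k:=\frac4\pi\int_0^{\pi/2}\theta\,\sin2k\sigma\,d\sigma
=\frac4\pi\int_0^{\pi/2}\tau'\,\frac{\sin2k\sigma}{2k}\,d\sigma
=-\frac4\pi\int_0^{\pi/2}\tau\,\cos2k\sigma\,d\sigma.
$$
Thus the Poisson integral of the continuous function $\theta+i\tau$ is $\varOmega(t)=i\big(\tau_0-\sum_{k\geqslant1}b_kt^{2k}\big)$, where $\tau_0$ is the mean value of $\tau$.
\end{proof}

\begin{theorem}\label{t4.2}
Both $\tau$ and $\theta$ are real analytic on $(0,\pi)$.
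\end{theorem}
\begin{proof}
Following the idea of Lewy \cite{L}, we continue \eqref{2.4} into the complex domain. The function $\omega(s)=s+\varOmega(e^{is})$ is continuous for $\im s\geqslant0$ and holomorphic for $\im s>0$, and $\eta=\omega-i\tau$ on the real axis. Hence $\tau$ is a $C^1$ solution on $(0,\pi)$ of the equation
$$
T'=A(s,T),\qquad A(s,T)=\frac{\pi^2}{8\alpha}\,e^{-3T}\sin\big(\omega(s)-iT\big)\cot s.
$$
Fix $\sigma_0\in(0,\pi)$ and let $U=\{|s-\sigma_0|\leqslant\delta,\ \im s\geqslant0\}$. For small $\delta$, the functions $A$ and $\partial A/\partial T$ are bounded on $U\times\{|T-\tau(\sigma_0)|\leqslant1\}$ by a constant less than $1/\delta$. The Picard iterations with the initial value $T(\sigma_0)=\tau(\sigma_0)$, with integration along segments, then converge uniformly on $U$. Their limit $T$ is continuous in $U$ and holomorphic inside. On the diameter, $T=\tau$ by uniqueness for ordinary differential equations, and so $\omega-iT=\eta$ there. Being real on the diameter, $T$ and $\omega-iT$ extend holomorphically across it by the Schwarz reflection principle.
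\end{proof}

\subsection{The flow and its free boundary}\label{sec4.2}
Define $w$, $u$, and $G$ by \eqref{2.1} and \eqref{2.2} with $\varOmega$ from Lemma~\ref{t4.1}.

\begin{theorem}\label{t4.3}
The mapping $G$ is one-to-one in $D^*$, and $G(i)=iy_0$ with $y_0>0$. The domain $D=G(D^*)$ and the velocity $v=u\circ G^{-1}$ solve the problem of Section~\ref{sec1}.
\end{theorem}
\begin{proof}
The function $G$ is odd and has real Taylor coefficients, so it commutes with the reflections in both axes. Let $P$ be the part of the closed unit disk in the closed first quadrant. The potential $w=\varphi+i\psi$ maps $P\setminus\{0,1\}$ bijectively onto the strip $0\leqslant\psi\leqslant1$. The radius $(0,1)$ goes to the line $\psi=1$, and the points $0$ and $1$ correspond to $\varphi=+\infty$ and $\varphi=-\infty$. Regarding $G$ as a function on the strip, we have
$$
\frac{dG}{dw}=-\chi,\qquad G=\int_\varphi^{+\infty}\chi\,d\varphi,
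\qquad\text{where}\quad\chi=-\frac1u=\frac\pi2\,t\,e^{i\varOmega(t)}.
$$
On $\partial P$, the values of $\chi$ lie in the closed first quadrant. This is true on the two radii because $i\varOmega$ is real there, and on the arc because of \eqref{3.5}. By the minimum principle, $\re\chi>0$ and $\im\chi>0$ inside $P$. As $\chi\ne0$ for $t\ne0$, the mean of $\chi$ over any segment in the strip is non-zero. Hence $G$ is one-to-one on the strip (this is the Noshiro--Warschawski argument). The integral formula shows that $G$ maps the interior of $P$ into the open first quadrant and the radius $(0,i]$ into the positive imaginary axis. By symmetry, $G$ is one-to-one in $D^*$.

The bottom and $\varGamma$ consist of streamlines by construction. As $\varphi\to-\infty$, we have $\chi\to1$ uniformly in $\psi$. Therefore $x\to+\infty$, $u\to-1$, and the height $\int_0^1\re\chi\,d\psi$ of the free boundary tends to $1$. This is \eqref{1.3}. By \eqref{2.3} and \eqref{2.4}, $\alpha|u|^2+y$ is constant along $\varGamma$, which gives \eqref{1.1}. Finally, the poles of $u$ and $2/(\pi G)$ at $t=0$ cancel, and the sum of these functions is odd. It thus vanishes at $t=0$, which is \eqref{1.2}.
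\end{proof}

\begin{theorem}\label{t4.4}
For $x>0$, the free boundary is the graph of an analytic function $y=q(x)$ with $q'>0$. The number $\beta=\eta'(\pi/2)$ lies in $[1-\frac1{\alpha\pi},1]$, and $\varGamma$ has a cusp over the sink:
$$
q(x)=y_0+\frac{3^{2/3}c_0^{1/3}}{2\beta^{2/3}}\,x^{2/3}+o(x^{2/3})\quad\text{as }x\searrow0,
\qquad c_0=e^{-\tau(\pi/2)}.
$$
\end{theorem}
\begin{proof}
Put $\varepsilon=\pi/2-\sigma\in(0,\pi/2)$. By \eqref{2.3}, the coordinates of the point $G(e^{i\sigma})$ satisfy
$$
\frac{dx}{d\varepsilon}=e^{-\tau}\cos\eta\,\tan\varepsilon,\qquad
\frac{dy}{d\varepsilon}=e^{-\tau}\sin\eta\,\tan\varepsilon.
$$
Both derivatives are analytic by Theorem~\ref{t4.2} and positive by \eqref{3.5}, which proves the first assertion. Next, \eqref{3.5} says that $(1-\frac1{\alpha\pi})\,\varepsilon\leqslant\pi/2-\eta\leqslant\varepsilon$, and the bounds for $\beta$ follow. As $\varepsilon\to0$, the two derivatives are equivalent to $c_0\beta\varepsilon^2$ and $c_0\varepsilon$. Hence $x\sim c_0\beta\varepsilon^3/3$ and $y-y_0\sim c_0\varepsilon^2/2$, and it remains to eliminate $\varepsilon$.
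\end{proof}

\noindent\textbf{Remark.}
Theorems~\ref{t4.2} and \ref{t4.4} extend Theorems~4.5, 4.8, and 4.9 of \cite{MS} to all $\Fr>1$. In the arXiv version of the last of these, the coefficient is printed with $\sqrt{c_0}$ in place of $c_0^{1/3}$. The parametric expansions obtained there agree with ours and also give $c_0^{1/3}$.
\hfill\textbullet

\end{document}
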